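\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nq}{\mathsf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}
\title{Toroidal Partition Function and Conformal Spectrum of the
Five--Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incommensurate (IC) phase of the five--vertex model of
interacting domain walls has the finite size behavior of the $c=1$
Gaussian theory, for either sign and any strength of the interaction.
The partition function of a finite torus with given winding numbers is
expressed exactly as one contour integral. From it we find the partition
function of a large torus in every IC winding sector, including the
constant factor, with relative error $O(N^{-2})$. Summing over the
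sectors gives the twisted Coulombic partition function, with the coupling
constant and the modular ratio in closed form. We also prove that the
low--lying spectrum of the transfer matrix consists of the Gaussian
conformal towers, with the correct multiplicities and no other levels.
No assumption is made on the Bethe roots.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
A striped incommensurate (IC) phase in two dimensions is a fluid of
non--crossing domain walls. It is separated from the commensurate (C)
phases by Pokrovsky--Talapov transitions~\cite{PT}, and it is expected to
be described at large distances by the Gaussian theory with central
charge $c=1$. A sharp test of this description is the toroidal partition
function (TPF), the factor of order one which remains when the bulk free
energy is removed from the partition function on a torus. It encodes the
central charge, the coupling constant $g$ and the operator content. The
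TPF has been calculated for free walls~\cite{PW,NK1} and for free
dimers~\cite{Fer,BdT,KSW}.

Noh and Kim~\cite{NK1} studied a model of interacting walls which is
equivalent to the general five--vertex model. They found its phase
diagram by the Bethe ansatz (see also Refs.~\cite{GBL,HWKK}). Assuming
that the interaction preserves the Gaussian form of the spectrum, they
obtained $g$ to first order in the interaction, at the phase boundaries,
and numerically elsewhere. They later derived the conformal towers and
the TPF of the asymmetric six--vertex model, and related $g$ to the
Hessian of the free energy~\cite{NK2}. That derivation assumes that the
Bethe roots condense on a smooth curve and that their counting function
has an expansion in inverse powers of the width. It also keeps only the
particle--hole excitations of a Fermi sea in the trace.

Rigorous results have since been obtained in two directions. De Gier,
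Kenyon and Watson~\cite{GKW} derived the bulk free energy of the
five--vertex model, and Kenyon and Prause~\cite{KP} evaluated the Hessian
determinant of its surface tension. Gaussian height fluctuations have
been established for weakly interacting dimers~\cite{GMT} and, in recent
preprints, for the six--vertex model in zero field~\cite{DKLM,ADHLM,OAI}.
These works do not give the TPF or the excited levels of the interacting
five--vertex model, and we know of no earlier proof of either.

In this paper, we prove the finite size predictions of
Refs.~\cite{NK1,NK2} in the whole IC phase of the five--vertex model. In
Sec.~\ref{sec2}, we fix both winding numbers of the walls and obtain an
exact formula for the partition function of a finite torus,
Eq.~(\ref{exact}). The self--consistency condition of the Bethe ansatz
does not appear in it. In Sec.~\ref{sec3}, we parametrize the IC phase by
a point of the upper half plane.

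Section~\ref{sec4} contains the main results. They are the partition
function in a winding sector, Eq.~(\ref{sector}), the TPF,
Eq.~(\ref{tpf}), and the complete low--lying spectrum,
Eq.~(\ref{spectrum}). The first of these is accurate to one order beyond
the conformal limit, and so also determines the leading correction to the
TPF. We discuss the results in Sec.~\ref{sec5}. The geometry of the curve
carrying the Bethe roots is treated in Appendix~\ref{appA}, and a bound on
the distant sectors in Appendix~\ref{appB}.

\section{Transfer Matrix and Exact Partition Function}\label{sec2}
The lattice has $N$ columns and $M$ rows and is periodic in both
directions. In each row, $Q$ walls occupy distinct sites. From one row to
the next a wall either moves one site to the right, with fugacity $x_1$,
or stays, with fugacity $x_2$. Two walls on neighboring sites which both
move form a contact, which has weight $y>0$. This is the five--vertex
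model with $w_1=x_1y$, $w_2=1$, $w_3=0$, $w_4=x_2$ and
$w_5=w_6=\sqrt{x_1}$~\cite{NK1}. We put
\[
a=x_1/x_2,\qquad \lambda=y-1,\qquad \Delta=a\lambda .
\]
The walls attract for $\lambda>0$ and repel for $-1<\lambda<0$.

The set of occupied sites returns to itself after $M$ rows, so the total
number of moves is $N\Omega$ for an integer $\Omega$. If ${\bf T}_Q$ is
the transfer matrix for $Q$ walls, the partition function is
\begin{equation}\label{Z}
\cZ=\sum_Q{\rm Tr}\,{\bf T}_Q^M
=\sum_{Q,\Omega}a^{N\Omega}x_2^{MQ}\cZ_{Q,\Omega},\qquad
\cZ_{Q,\Omega}=\sum y^{\,l}.
\end{equation}
The last sum is over the configurations with winding numbers
$(Q,\Omega)$, and $l$ is the number of contacts. The densities $q=Q/N$
and $\omega=\Omega/M$ lie in the triangle $0\le\omega\le q\le1$.

Let $0<Q<N$. For complex $Y\neq0$, let $z_1,\dots,z_N$ be the roots of
\begin{equation}\label{roots}
z^N=Y(1-\lambda z)^Q .
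\end{equation}
For a set $S$ of $Q$ of these roots we define
\begin{equation}\label{LB}
\Lambda_S=x_2^Q\prod_{j\in S}(1+z_j),\qquad
B_S=(-1)^{Q-1}a^{-N}\,Y\prod_{j\in S}(1-\lambda z_j).
\end{equation}
The Bethe ansatz equation of Ref.~\cite{NK1}, with the roots rescaled by
$a$, is $B_S=1$.

We recall the verification, using the known determinant form of the wave
function~\cite{DPPP,MS},
\[
\psi_S(n_1,\dots,n_Q)=\det\left[(z_j/a)^{n_k}(1-\lambda z_j)^{-k}
\right]_{j\in S,\ 1\le k\le Q}.
\]
Column operations give, for all integer arguments,
\begin{align}
\psi_S(\dots,n,n,\dots)&=\Delta\,\psi_S(\dots,n,n+1,\dots),\label{bc}\\
\psi_S(n_2,\dots,n_Q,n_1+N)&=B_S\,\psi_S(n_1,\dots,n_Q).
\end{align}
Thus $\psi_S$ is periodic when $B_S=1$, and we may label the walls so
that no cluster of neighboring walls is split between $n_Q$ and $n_1$.
The unrestricted sum
$x_2^Q\sum_{e\in\{0,1\}^Q}a^{|e|}\psi_S(n+e)$ equals
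$\Lambda_S\psi_S(n)$. Go through each cluster from left to right. When a
wall has moved and its right neighbor has not, Eq.~(\ref{bc}) moves the
neighbor as well, with a factor $\Delta$. The right neighbor of a moving
wall then always moves, with total weight $a+\Delta=ay$. Hence
${\bf T}_Q\psi_S=\Lambda_S\psi_S$.

We need completeness only for small complex $a\ne0$, at fixed $y$ and
$x_2$. Put $Y=v^N$ with $v$ small. The roots are
$z_j=z(ve^{2\pi ij/N})$, where $z(v)$ is the local inverse of
$v=z(1-\lambda z)^{-Q/N}$. For each $S$, the equation
\begin{equation}\label{av}
a\,e^{i\pi(Q-1)/N}=v\prod_{j\in S}(1-\lambda z_j)^{1/N}
\end{equation}
determines $v$ as an invertible analytic function of $a$, and it implies
$B_S=1$. As $a\to0$, the ratios $z_j/a$ tend to the $N$ distinct $N$-th
roots of $(-1)^{Q-1}$, and the $\psi_S$ tend to the basis of free fermion
states. Therefore the $\psi_S$ form a basis for small $a$, and
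${\rm Tr}\,{\bf T}_Q^M=\sum_S\Lambda_S^M$.

We now extract the coefficient of $a^{N\Omega}$ by Cauchy's formula, and
in each term change the variable from $a$ to $v$ by Eq.~(\ref{av}). After
the sum over $S$, the integrand depends on $v$ only through $Y$. The
result is
\begin{equation}\label{exact}
\cZ_{Q,\Omega}=(-1)^{(Q-1)\Omega}\oint\frac{dY}{2\pi i\,Y^{\Omega+1}}
\sum_{|S|=Q}\Big[1+\sum_{j\in S}J(z_j)\Big]\prod_{j\in S}G(z_j),
\end{equation}
where
\[
G(z)=\frac{(1+z)^M}{(1-\lambda z)^{\Omega}},\qquad
J(z)=\frac{d\ln(1-\lambda z)}{d\ln Y}
=\frac{-\lambda z}{N-(N-Q)\lambda z}.
\]
An equivalent form, valid for every $a>0$, is
\begin{equation}\label{exact2}
a^{N\Omega}x_2^{MQ}\cZ_{Q,\Omega}
=\frac1{2\pi i}\oint\sum_S\Lambda_S^M\,B_S^{-\Omega-1}\,dB_S .
\end{equation}
The pairs $(Y,S)$ form a branched covering of the punctured $Y$ plane, on
which $\Lambda_S$ and $B_S$ are holomorphic and $B_S\ne0$. So the contour
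may be any circle about $Y=0$.

The use of $Y$ as the basic variable goes back to Gwa and
Spohn~\cite{GS}. Sums over Bethe states have been converted into
integrals over this variable for the periodic exclusion process by Baik
and Liu~\cite{BL} and by Prolhac~\cite{Pro}, who studied the covering
surface.

\section{Parametrization of the Phase Diagram}\label{sec3}
The bulk quantities in this section are equivalent, by a change of
variable, to those of Refs.~\cite{GKW,KP}, where the corner weight is
$r=y^{-1/2}$. We derive the properties that we need in a form which
covers both signs of $\lambda$.

For a point $z_0$ of the upper half plane, define
\begin{equation}\label{theta}
\theta=\pi+\arg(1-\lambda z_0),\qquad q=\frac{\arg z_0}{\theta},\qquad
\omega=\frac{\arg(1+z_0)}{\theta},
\end{equation}
with principal values of the arguments. Since $\lambda>-1$, we have
$0<\omega<q<1$ and $0<\theta<\pi/\max(q,1-\omega)$. The sine rule gives
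\begin{equation}\label{sines}
\begin{aligned}
|z_0|&=\frac{\sin\omega\theta}{\sin(q-\omega)\theta},&
|1+z_0|&=\frac{\sin q\theta}{\sin(q-\omega)\theta},\\
\lambda|z_0|&=\frac{\sin\theta}{\sin(1-q)\theta},&\qquad
|1-\lambda z_0|&=\frac{\sin q\theta}{\sin(1-q)\theta},
\end{aligned}
\end{equation}
and hence
\begin{equation}\label{y}
y=\frac{\sin q\theta\ \sin(1-\omega)\theta}
{\sin\omega\theta\ \sin(1-q)\theta}.
\end{equation}
Because $x\cot x$ decreases on $(0,\pi)$, the right hand side has a
negative derivative in $\theta$. Over the allowed range of $\theta$ it
falls from $q(1-\omega)/[\omega(1-q)]$ to $0$. A solution $\theta$ gives
back $z_0=|z_0|e^{iq\theta}$ through Eq.~(\ref{sines}). Thus
Eq.~(\ref{theta}) maps the upper half plane diffeomorphically onto
\begin{equation}
\cL=\{(q,\omega):\ 0<\omega<q<1,\ \ y\,\omega(1-q)<q(1-\omega)\}.
\end{equation}
For $y\le1$ this is the whole open triangle.

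Write $L_0=\ln z$, $L_1=\ln(1+z)$, $L_2=\ln(1-\lambda z)$ and
\[
p(z)=L_0-qL_2,\qquad h(z)=L_1-\omega L_2 .
\]
Then Eq.~(\ref{roots}) reads $e^{Np}=Y$, and $G=e^{Mh}$. By
Eq.~(\ref{theta}),
\begin{equation}\label{munu}
p(z_0)=\mu+i\pi q,\qquad h(z_0)=\nu+i\pi\omega
\end{equation}
with $\mu$ and $\nu$ real. The coupling constant and the complex
anisotropy factor will turn out to be
\begin{equation}\label{g}
g=\frac{\theta^2}{2\pi^2},\qquad
\zeta=\frac{h'(z_0)}{p'(z_0)}
=\frac{z_0\,[1+\omega\lambda-(1-\omega)\lambda z_0]}
{(1+z_0)\,[1-(1-q)\lambda z_0]} .
\end{equation}
It is shown in Appendix~\ref{appA} that $\im\zeta>0$.

For real $k$, let
$\pi\Phi(k,z)=\im{\rm Li}_2(kz)+\arg z\,\ln|1-kz|$, where ${\rm Li}_2$ is
the dilogarithm. Its differential in $z$ is
\begin{equation}\label{dPhi}
\pi\,d\Phi=\arg z\ d\ln|1-kz|-\arg(1-kz)\ d\ln|z| .
\end{equation}
We define
\begin{equation}\label{UV}
\begin{aligned}
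U&=\ln|z_0|-\Phi(\lambda,z_0),&\qquad
V&=-\ln|1+z_0|+\Phi(\lambda/y,1+z_0),\\
f&=\Phi(-1,z_0),& s&=-f-\omega U-qV .
\end{aligned}
\end{equation}
With $dt=p'(z_0)\,dz_0$, Eqs.~(\ref{theta}) and (\ref{dPhi}) give
\begin{equation}\label{diff}
\theta\,dq=\im dt,\quad \theta\,d\omega=\im(\zeta dt),\quad
\pi\,dU=\theta\re dt,\quad \pi\,dV=-\theta\re(\zeta dt),
\end{equation}
and $df+\omega\,dU+q\,dV=0$. As a function of $(q,\omega)$, $s$ therefore
has the first and second differentials
\begin{equation}\label{hess}
ds=-V\,dq-U\,d\omega,\qquad
d^2s=-\frac{\im\zeta}{\pi}|dt|^2
=-\frac{2\pi g}{\im\zeta}\,|d\omega-\zeta\,dq|^2 .
\end{equation}

We will see that $s$ is the limit of $(\ln\cZ_{Q,\Omega})/MN$. The IC
phase consists of the fugacities for which
\[
E(q,\omega)=s(q,\omega)+\omega\ln a+q\ln x_2
\]
has a stationary point $(q_0,\omega_0)$ in $\cL$, that is, for which
\begin{equation}\label{eos}
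\ln a=U(z_0),\qquad \ln x_2=V(z_0)
\end{equation}
for some $z_0$ in the upper half plane. At this point $E=-f$.

The phase boundaries of Ref.~\cite{NK1} are recovered as $z_0$ becomes
real. For $\lambda z_0<1$, the ranges $z_0>0$, $-1<z_0<0$ and $z_0<-1$
give
\[
x_2=\frac1{1+a},\qquad x_2=\frac{1-\Delta}{1-\Delta-a},\qquad
x_2=\frac{a}{(\Delta+a)(\Delta+a-1)},
\]
which bound the C phases with $q=0$ and $q=1$. For repulsive walls, the
ray $\lambda z_0>1$ gives the boundary of the $q=1/2$ phase, with
$-\Delta=(\lambda z_0)^2/(\lambda z_0-1)\ge4$. For attractive walls, this
ray is mapped to the end point $\Delta=1$ of the first order line.

\section{Finite Size Properties of the IC Phase}\label{sec4}
We use the notation
\[
\tau=\tau_1+i\tau_2=\frac MN\,\zeta,\qquad \nq=e^{2\pi i\tau},\qquad
\eta=e^{i\pi\tau/12}\prod_{n\ge1}(1-\nq^n),
\]
and $\Delta_{m,n}=(m/\sqrt g+n\sqrt g)^2/4$. The weight $y$ is fixed.
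Unless stated otherwise, estimates are uniform for $(q,\omega)$ in a
compact subset of $\cL$ and $M/N$ in a compact subset of $(0,\infty)$.
The letter $\epsilon$ denotes positive constants independent of $M$ and
$N$.

\medskip\noindent
\underline{(i) Products over the Fermi sea}

In this part $Q=Nq$ is an integer, while $\omega$ may be any real number
with $(q,\omega)\in\cL$. When $|Y|=e^{N\mu}$, the roots lie on the level
curve $\Gamma=\{\re p=\mu\}$, which we orient by increasing $\im p$. This
curve is compact and avoids $0$ and $1/\lambda$. Let $\Gamma_+$ be its
part where $\re h>\nu$. The following facts are proved in
Appendix~\ref{appA}.

(a) On $\Gamma$, the function $\re h-\nu$ vanishes only at the two Fermi
points $z_0$ and $\bar z_0$.

(b) For $Y=\pm e^{N\mu}$, the products of $1+z_j$ and of $1-\lambda z_j$
over the roots on $\Gamma_+$ are positive.

(c) We have $\int_{\Gamma_+}dL_j=2i\im L_j(z_0)$ for $j=0,1,2$, and
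\begin{equation}\label{means}
\frac1{2\pi}\int_{\Gamma_+}\re h\ d\im p=s+\omega\mu,\qquad
\frac1{2\pi}\int_{\Gamma_+}\re L_2\ d\im p=U-\mu .
\end{equation}

Define local coordinates near $z_0$ and $\bar z_0$ by
$p(z_\pm(t))=\mu\pm i\pi q+t$. Then
\begin{equation}\label{local}
h(z_+(t))=h(z_0)+\zeta t+O(t^2),\qquad
h(z_-(t))=h(\bar z_0)+\bar\zeta t+O(t^2).
\end{equation}
Put $Y=(-1)^{Q-1}e^{N(\mu+u)}$. The roots near the Fermi points are
\[
z_\pm(u+2\pi ik/N),\qquad k\in{\bf Z}+\tfrac12 .
\]
Fix small discs $|t|<t_0$ about the Fermi points. The Fermi sea $S(u)$
consists of the roots $z_+$ with $k<0$ and $z_-$ with $k>0$ inside the
discs, and of the roots with $\re h>\nu$ outside them.

Let $|u|<u_0$, where $u_0\ll t_0$ is independent of $N$. By (a) and
compactness, $|\re h-\nu|>\epsilon$ at all roots outside the discs. By
Eq.~(\ref{local}) and $\im\zeta>0$, the two rules agree on the borders of
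the discs. So no root enters or leaves the sea as $u$ varies, and
symmetric functions of $S(u)$ are analytic in $u$. This remains true when
two roots collide, since both then have the same status.

For $u=iv$ with $|v|<\pi/N$, the sea is the set of roots on $\Gamma_+$.
As $v$ runs through this interval these roots sweep $\Gamma_+$ once, with
$d\im p=dv$. Since $\int_{\Gamma_+}d\im p=2\pi q$ by (c), the sea has
exactly $Q$ elements.

Define analytic functions $l_1$ and $l_2$, real at $u=0$ by (b), through
\[
e^{Nl_1(u)}=\prod_{S(u)}(1+z_j),\qquad
e^{Nl_2(u)}=\prod_{S(u)}(1-\lambda z_j).
\]
Their real parts are bounded uniformly in $N$. Hence each of their
derivatives is bounded on a smaller disc. Increasing $u$ by $2\pi i/N$
leaves $Y$ unchanged, adds one root to the sea near $z_0$, and removes
one near $\bar z_0$. This gives
\begin{equation}\label{shift}
N\,[\,l_j(u+i\pi/N)-l_j(u-i\pi/N)\,]=L_j(z_+(u))-L_j(z_-(u)).
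\end{equation}
No multiple of $2\pi i$ has to be added, because at $u=0$ the left hand
side is $\int_{\Gamma_+}dL_j$. The left hand side equals
$2\pi i\,l_j'(u)+O(N^{-2})$, and this estimate may be differentiated
since it holds on a disc.

We need the combinations
\[
b(u)=\mu+u+l_2(u),\qquad w(u)=l_1(u)-\omega\,b(u).
\]
Equations (\ref{munu}), (\ref{local}) and (\ref{shift}) yield
\begin{equation}\label{derivs}
b'(0)=\frac\theta\pi+O(N^{-2}),\quad w'(0)=O(N^{-2}),\quad
w''(0)=\frac{\im\zeta}{\pi}+O(N^{-2}).
\end{equation}
By the sweeping property and Eq.~(\ref{means}), the averages of
$\re b(iv)$ and $\re w(iv)$ over $|v|<\pi/N$ are exactly $U$ and $s$.
Comparing with the Taylor expansions, we find
\begin{equation}\label{values}
b(0)=U+O(N^{-2}),\qquad
w(0)=s+\frac{\pi\im\zeta}{6N^2}+O(N^{-4}).
\end{equation}

\medskip\noindent
\underline{(ii) Partition function in a winding sector}

Now let $\omega=\Omega/M$, and take $u=i\beta/N$ with $|\beta|\le\pi$ in
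Eq.~(\ref{exact}). Every $S$ is obtained from $S(u)$ by adding and
removing equally many roots. Put $\sigma_j=-1$ for the roots in the sea
and $\sigma_j=1$ for the others, and let
\[
e_j=\left[e^{i\alpha}G(z_j)/G(z_0)\right]^{\sigma_j}.
\]
Note that $G(\bar z_0)=G(z_0)$ by Eq.~(\ref{munu}). An integral over
$\alpha$ enforces $|S|=Q$, and Eq.~(\ref{exact}) becomes
\begin{equation}\label{double}
\cZ_{Q,\Omega}=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}
\frac{d\alpha\,d\beta}{4\pi^2}\,e^{MNw(u)}
\Big[b'(u)\prod_j(1+e_j)
+\sum_j\sigma_jJ(z_j)\,e_j\prod_{i\ne j}(1+e_i)\Big].
\end{equation}

For a root in the disc about $z_0$, put $x=\beta+2\pi k$. Then
$\sigma_j={\rm sgn}\,k$ and
\begin{equation}\label{ej}
\begin{aligned}
\ln e_j&=\sigma_j\left[i\alpha+i\tau x+\gamma x^2/N+O(|x|^3/N^2)\right],\\
J(z_j)&=J(z_0)+O(|x|/N^2),
\end{aligned}
\end{equation}
where $\gamma$ is a bounded constant and $J(z_0)=O(1/N)$. Near
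$\bar z_0$ the same holds with $\bar\tau$, $\bar\gamma$, $\bar z_0$ and
$\sigma_j=-{\rm sgn}\,k$. For small $t_0$ we have
$|e_j|\le e^{-\epsilon|x|}$ in both discs.

Outside the discs $|e_j|\le e^{-\epsilon N}$. There $J$ may be large,
since $\Gamma$ may pass near the critical point of $p$. However,
$\int d\beta\sum_j|J(z_j)|=\int_\Gamma|dL_2|$ is bounded, because that
critical point is non--degenerate and $\Gamma$ has bounded length. The
roots outside the discs can thus be dropped from the bracket with an
exponentially small error.

By Eqs.~(\ref{derivs}) and (\ref{values}),
\[
MNw(u)=MNs+\frac{\pi\tau_2}{6}-\frac{\tau_2\beta^2}{2\pi}+\cdots,\qquad
b'(u)=\frac\theta\pi+\cdots .
\]
The dots stand for terms of order $1/N$ which are odd in $\beta$, and a
remainder $O(N^{-2})$. We expand the integrand of Eq.~(\ref{double}) to
order $1/N$. The remainders are summable over $k$ because of the
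exponential decay of $e_j$. Under
$(\alpha,\beta,k)\to(-\alpha,-\beta,-k)$, the leading term of $e_j$ is
unchanged, while $\sigma_j\gamma x^2$ and $\sigma_jJ(z_0)$ change sign.
So the whole term of order $1/N$ is odd in $(\alpha,\beta)$, and its
integral vanishes.

At leading order, Jacobi's triple product identity at the two Fermi
points gives
\[
e^{\pi\tau_2/6}\prod_j(1+e_j)\ \to\ \frac1{|\eta|^2}
\sum_{n,n'\in{\bf Z}}\nq^{n^2/2}e^{in(\alpha+\tau\beta)}\,
\bar\nq^{\,n'^2/2}e^{-in'(\alpha+\bar\tau\beta)} .
\]
The $\alpha$ integral sets $n=n'$. The remaining integral is
\[
\int_{-\pi}^{\pi}\frac{d\beta}{2\pi}\sum_n
e^{-\tau_2(\beta+2\pi n)^2/2\pi}=\frac1{\sqrt{2\tau_2}} .
\]
Since $\theta/\pi=\sqrt{2g}$, we obtain our first main result. For every
$y>0$, uniformly on compact subsets of $\cL$,
\begin{equation}\label{sector}
\cZ_{Q,\Omega}=\sqrt{\frac g{\tau_2}}\ \frac{e^{MNs(q,\omega)}}{|\eta|^2}
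\left[1+O(N^{-2})\right],
\end{equation}
where $g$ and $\tau$ are evaluated at $(q,\omega)=(Q/N,\Omega/M)$.

\medskip\noindent
\underline{(iii) Toroidal partition function}

Fix any point of the IC phase, Eq.~(\ref{eos}), and let $f$, $g$ and
$\zeta$ take their values there. Put
${\bf d}=(q-q_0,\omega-\omega_0)$. Using Eq.~(\ref{sector}), we show in
Appendix~\ref{appB} that
\begin{equation}\label{tail}
a^{N\Omega}x_2^{MQ}\cZ_{Q,\Omega}\le
2^{M+N}e^{-MN(f+\epsilon|{\bf d}|^2)}
\end{equation}
for all sectors, with no restriction on $M/N$. So the sectors outside a
fixed neighborhood of $(q_0,\omega_0)$ are negligible in Eq.~(\ref{Z}).

Inside the neighborhood we use Eq.~(\ref{sector}). By Eq.~(\ref{hess}),
the terms decay as a Gaussian in $N{\bf d}$. Expanding $s$ to second
order, with $n=Q-Nq_0$, we get
\begin{equation}\label{gauss}
e^{MNf}\cZ=\sqrt{\frac g{\tau_2}}\,\frac1{|\eta|^2}
\sum_{Q,\Omega\in{\bf Z}}
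\exp\Big[-\frac{\pi g}{\tau_2}\,|\Omega-M\omega_0-\tau n|^2\Big]
+O(N^{-1}).
\end{equation}
The terms are the partition functions of a free field with prescribed
windings~\cite{DSZ}, and they give the asymptotic distribution of
$(Q,\Omega)$. Poisson summation over $\Omega$ yields the second main
result,
\begin{equation}\label{tpf}
e^{MNf}\cZ=\frac1{|\eta|^2}\sum_{m,Q\in{\bf Z}}
e^{2\pi imM\omega_0}\ \nq^{\Delta_{m,n}}\,\bar\nq^{\,\Delta_{m,-n}}
+O(N^{-1}).
\end{equation}
This is the twisted Coulombic partition function, calculated for $y=1$ in
Ref.~\cite{NK1} and predicted in general in Ref.~\cite{NK2}.

Equation (\ref{sector}) also fixes the next order. If each term of
Eq.~(\ref{gauss}) is multiplied by
\begin{equation}\label{next}
1+{\bf d}\cdot\nabla\ln\frac{\sqrt{g/\tau_2}}{|\eta|^2}
+\frac{MN}6\,({\bf d}\cdot\nabla)^3s ,
\end{equation}
with the derivatives in $(q,\omega)$ taken at $(q_0,\omega_0)$, the error
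is reduced to $O(N^{-2})$.

\medskip\noindent
\underline{(iv) Spectrum of the transfer matrix}

The eigenvalues of ${\bf T}_Q$ are complex and may cancel in a trace, so
Eq.~(\ref{tpf}) alone does not determine them. We now keep $N$ large but
fixed and let $M\to\infty$. Choose a small $\delta>0$. If
$|q-q_0|>\delta$, Eq.~(\ref{tail}) bounds the spectral radius of
${\bf T}_Q$ by $2e^{-N(f+\epsilon\delta^2)}$. So we assume
$|q-q_0|\le\delta$, and put $\omega_\pm=\omega_0\pm\delta$.

By Eq.~(\ref{diff}), $\partial\mu/\partial\omega=\theta/\im\zeta>0$ at
fixed $q$. The circles $|Y|=e^{N\mu(q,\omega)}$ with
$\omega_-\le\omega\le\omega_+$ therefore fill an annulus. On the circle
belonging to $\omega$, part (i) gives for every $S$
\begin{equation}\label{apriori}
\ln|\Lambda_S|-\omega\ln|B_S|=NE(q,\omega)+O(N^{-1})
-{\sum_j}'\,|\re h(z_j)-\nu| .
\end{equation}
The primed sum is over the roots in which $S$ differs from the Fermi sea.

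Let $\Omega_\pm$ be the integer parts of $M\omega_\pm$. The sum of
Eq.~(\ref{exact2}) over $\Omega_-\le\Omega<\Omega_+$ is
\[
\frac1{2\pi i}\oint\sum_S\Lambda_S^M
\left(B_S^{-\Omega_-}-B_S^{-\Omega_+}\right)\frac{dB_S}{B_S-1}.
\]
The solutions of $B_S=1$ are isolated, since $B_S\to0$ as $Y\to0$ on
every sheet. We adjust $\omega_\pm$ slightly so that none lies on the
borders of the annulus. Take the contour to be the outer border, and move
the term containing $\Omega_-$ to the inner one. Each solution in the
annulus gives the residue $\Lambda_S^M$ times its multiplicity. The two
remaining integrals are bounded by Eq.~(\ref{apriori}), and the omitted
values of $\Omega$ by Eq.~(\ref{tail}). Hence
\[
{\rm Tr}\,{\bf T}_Q^M=\sum_{B_S=1}\Lambda_S^M
+O\big(e^{-MN(f+\epsilon)}\big)\qquad(M\to\infty),
\]
where the implied constant may depend on $N$. Comparing the poles of the
generating functions in $M$, we see that the eigenvalues of modulus
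greater than $e^{-N(f+\epsilon)}$ are exactly the $\Lambda_S$ of that
size from the annulus, with the same algebraic multiplicities.

Suppose now that $|\Lambda_S|\ge e^{-Nf-C/N}$ for a fixed $C$. Setting
$B_S=1$ in Eq.~(\ref{apriori}) shows that ${\bf d}=O(1/N)$, and that $S$
differs from the sea only in roots near the Fermi points with bounded
$|k|$. In particular $n=Q-Nq_0$ is bounded.

For this $q$, we take as reference the value of $\omega$ for which
$U(q,\omega)=\ln a$. Since $p$ does not depend on $\omega$, the change of
reference only shifts $u$ by $O(1/N)$. Equations (\ref{diff}) and
(\ref{hess}) give
\begin{equation}\label{ref}
\omega=\omega_0+\frac nN\re\zeta+O(N^{-2}),\qquad
E=-f-\frac{\pi gn^2}{N^2}\im\zeta+O(N^{-3}).
\end{equation}
There is a unique shift of $u$ by a multiple of $2\pi i/N$ after which
$S$ has as many particles as holes at each Fermi point. Their values of
$|k|$ are the half--integer Frobenius coordinates of two partitions. The
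sizes $\cN$ and $\bar\cN$ of these partitions are the sums of $|k|$ at
$z_0$ and at $\bar z_0$.

Conversely, fix two partitions and let $Nu$ range over a bounded set. By
Eqs.~(\ref{local}), (\ref{derivs}) and (\ref{values}),
\begin{align*}
\ln B_S&=\frac\theta\pi\,Nu+O(N^{-1}),\\
\ln\Lambda_S-\omega\ln B_S&=NE+\frac{\im\zeta}{N}
\Big[\frac\pi6+\frac{(Nu)^2}{2\pi}\Big]
+\frac{2\pi i}N(\zeta\cN-\bar\zeta\bar\cN)+O(N^{-2}).
\end{align*}
By Rouch\'e's theorem, for each bounded integer $m$ the equation
$\ln B_S=2\pi im$ has exactly one solution. It is simple, and
$Nu=2\pi^2im/\theta+O(1/N)$. Inserting this and Eq.~(\ref{ref}), we
arrive at the third main result,
\begin{equation}\label{spectrum}
\begin{aligned}
\ln\Lambda={}&-Nf+2\pi im\omega_0\\
&+\frac{2\pi i}N\Big[\zeta\Big(\Delta_{m,n}+\cN-\frac1{24}\Big)
-\bar\zeta\Big(\Delta_{m,-n}+\bar\cN-\frac1{24}\Big)\Big]+O(N^{-2}).
\end{aligned}
\end{equation}
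For large $N$ there is one such eigenvalue for each choice of $Q$, $m$
and two partitions with $n$, $m$, $\cN$ and $\bar\cN$ bounded. Counted
with algebraic multiplicity, they include all eigenvalues with
$|\Lambda|\ge e^{-Nf-C/N}$, the bound on the labels depending only on $C$
and the vertex weights. These are the conformal towers of the $c=1$
Gaussian theory.

\section{Summary and Discussion}\label{sec5}
We have proved that the partition function on a torus and the low--lying
transfer matrix spectrum of the five--vertex model have the Gaussian form
in the whole IC phase. The proof rests on Eq.~(\ref{exact}), where the
sum over Bethe states has the form of a free fermion sum with one extra
factor, a Jacobian. This Jacobian tends to $\theta/\pi=\sqrt{2g}$, which
is how the interaction changes the constant in Eq.~(\ref{sector}).

The coupling constant is $g=\theta^2/2\pi^2$, with $\theta$ given by the
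elementary equation (\ref{y}). This value could be anticipated by
combining the Hessian relation of Ref.~\cite{NK2} with the Hessian of
Ref.~\cite{KP}. For $a=1$ and small $\Delta$ we have
$z_0=e^{i\pi q}+O(\Delta)$, so that
\[
g=\frac12\Big(1-\frac{2\Delta}\pi\sin\pi q\Big)+O(\Delta^2),
\]
in agreement with the perturbative result of Noh and Kim~\cite{NK1}.
Their limits $g\to1/2$ at the $q=0$ and $q=1$ boundaries and $g\to2$ at
the $q=1/2$ boundary correspond to $\theta\to\pi$ and $\theta\to2\pi$.

For each $y>1$, $g$ takes all values in $(0,1/2)$, and for each $y<1$ it
takes all values in $(1/2,2)$. The line $g=1$, located numerically in
Ref.~\cite{NK1}, is Eq.~(\ref{y}) with $\theta=\sqrt2\,\pi$. The region
$g>1$ is thus present for every repulsion, and it lies within
$1-1/\sqrt2<\omega<q<1/\sqrt2$. That dislocations are irrelevant in this
region remains a renormalization group argument, which we have not
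proved.

Our estimates are not uniform at the phase boundaries, and they do not
cover correlation functions. Equation (\ref{exact}) holds for all
$0<Q<N$, including the densities outside $\cL$. It may therefore be
useful at $\Delta=1$, where the Gaussian spectrum gives way to the
$N^{-3/2}$ scaling of Ref.~\cite{GS}.

\appendix
\section{}\label{appA}
In this appendix, we prove $\im\zeta>0$ and the statements (a), (b) and
(c) of Sec.~\ref{sec4}.

Put $R=|1-\lambda z|^2/|1-\lambda z_0|^2$. On $\Gamma$ we have
$|z|^2=|z_0|^2R^q$, and $\re h-\nu$ has the sign of
\[
W=|1+z|^2-|1+z_0|^2R^\omega .
\]
The identity $\lambda|1+z|^2+|1-\lambda z|^2=y(1+\lambda|z|^2)$ gives
$\lambda W=H(R)$ on $\Gamma$, where
\[
H(R)=y-\lambda|1+z_0|^2R^\omega+\lambda y|z_0|^2R^q-|1-\lambda z_0|^2R
\]
and $H(1)=0$. For $\lambda\ne0$ we claim that $H(R)/(1-R)$ is positive
for all $R>0$, including its limit at $R=1$.

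If $\lambda<0$, this holds because $R^{-\omega}H(R)$ has a negative
derivative. If $\lambda>0$, then $\theta<\pi$. Put $R=e^{\rho\theta}$ and
$(\xi_1,\xi_2,\xi_3,\xi_4)=(0,\omega\theta,q\theta,\theta)$. Equations
(\ref{sines}) and (\ref{y}) give
\[
H=-\frac{\sin^2q\theta\,\sin\theta\,\sin(1-\omega)\theta}
{\sin(1-q)\theta}\
\sum_{i=1}^4\frac{e^{\rho\xi_i}}{\prod_{j\ne i}\sin(\xi_i-\xi_j)} .
\]
With $t_i=\tan(\xi_i-\theta/2)$ we have
$\sin(\xi_i-\xi_j)=(t_i-t_j)[(1+t_i^2)(1+t_j^2)]^{-1/2}$. So the sum is a
positive multiple of the third divided difference of
$\chi(t)=(1+t^2)e^{\rho\arctan t}$ at $t_1,\dots,t_4$. Since
\[
\chi'''(t)=\rho\,(\rho^2+4)\,\frac{e^{\rho\arctan t}}{(1+t^2)^2},
\]
$H$ equals $-\rho$ times a positive continuous function of $\rho$. This
proves the claim.

Let $P(z)=2\re z-\lambda|z|^2$, so that
$\lambda[P(z)-P(z_0)]=|1-\lambda z_0|^2(1-R)$. The claim says that, on
$\Gamma$, $W$ is $P(z)-P(z_0)$ times a positive continuous function. For
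$\lambda=0$ this is immediate. A point of $\Gamma$ with $P(z)=P(z_0)$ has
$R=1$, hence $|z|=|z_0|$ and $\re z=\re z_0$. This proves (a).

From
\begin{equation}\label{pprime}
p'(z)=\frac{1-(1-q)\lambda z}{z(1-\lambda z)}
\end{equation}
we find, along $\Gamma$ at $z_0$,
\[
\frac{dP}{d\im p}
=-\frac{2\,|1-\lambda z_0|^2\,\im z_0}{|1-(1-q)\lambda z_0|^2}<0 .
\]
Hence $d\re h/d\im p=-\im\zeta$ is negative. It also follows that
$\Gamma_+$ ends at $z_0$ and, by reflection, starts at $\bar z_0$.

We next locate the real points of $\Gamma_+$. The set $P(z)=P(z_0)$ is a
circle with center $1/\lambda$, or a vertical line if $\lambda=0$. On it
$\re p-\mu=\ln|z/z_0|$. Its real point with $\lambda z<1$ is its point
nearest to the origin, and so has $\re p<\mu$. Its real point with
$\lambda z>1$ is the farthest, and has $\re p>\mu$.

On the part $\lambda z<1$ of the real axis, $p'$ has the sign of $z$, and
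$\Gamma$ has exactly two points $r_-<0<r_+$. The near point of the circle
lies between them, and $P$ increases there. So $\Gamma_+$ crosses the
axis upward at $r_+$ and does not contain $r_-$.

On the ray $\lambda z>1$, $\re p$ has a single minimum, and $\Gamma$ has
either no point or two points $r_1\le r_2$. The far point of the circle
is not between them, and $P$ is monotonic on the ray. So both or neither
belong to $\Gamma_+$. The two crossings have opposite directions by
Eq.~(\ref{pprime}). The net crossing is also zero when they merge at the
saddle point of $\re p$.

For real $Y$, the non--real roots on $\Gamma_+$ come in conjugate pairs.
The factors $1+r_+$ and $1-\lambda r_+$ are positive. The functions $z$,
$1+z$ and $1-\lambda z$ have constant signs on the ray. Hence $r_1$ and
$r_2$ are either both roots or both not, and together they contribute
positive factors. This proves (b).

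The count of crossings shows that $\Gamma_+$ is homologous, in the plane
without $0$, $-1$ and $1/\lambda$, to a path from $\bar z_0$ to $z_0$
which meets the real axis only at $r_+$. The principal branches of $L_j$
are continuous on this path, which gives the first part of (c).

The forms $[L_j,L_k]=\re L_j\,d\im L_k-\re L_k\,d\im L_j$ are single
valued and closed, so they too may be integrated along this path. By
Eq.~(\ref{dPhi}), $[L_2,L_0]$ has the primitive
$\re L_2\im L_0-\re L_0\im L_2-\pi\Phi(\lambda,z)$. The primitives of
$[L_2,L_1]$ and $[L_1,L_0]$ are formed in the same way from
$\Phi(\lambda/y,1+z)$ and $\Phi(-1,z)$. All three are odd under complex
conjugation. With Eqs.~(\ref{theta}) and (\ref{UV}) we obtain
\begin{gather*}
\frac1{2\pi}\int_{\Gamma_+}[L_2,L_0]=U-\frac{\theta\mu}\pi,\qquad
\frac1{2\pi}\int_{\Gamma_+}[L_2,L_1]=-V-\frac{\theta\nu}\pi,\\
\frac1{2\pi}\int_{\Gamma_+}[L_1,L_0]=\frac\theta\pi(q\nu-\omega\mu)-f .
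\end{gather*}
Thus $[h,p]=[L_1,L_0]+q[L_2,L_1]-\omega[L_2,L_0]$ has the integral
$2\pi s$. On $\Gamma$ we have
\[
[h,p]=\re h\,d\im p-\mu\,d\im h,\qquad
[L_2,L_0]=\re L_2\,d\im p-\mu\,d\im L_2 .
\]
The integrals of $d\im h$ and $d\im L_2$ over $\Gamma_+$ are $2\pi\omega$
and $2(\theta-\pi)$. Equation (\ref{means}) follows.

\section{}\label{appB}
In this appendix, we derive the bound (\ref{tail}) from
Eq.~(\ref{sector}).

First let $(q,\omega)\in\cL$, with $M$ and $N$ arbitrary. Cut the torus
open along $M+N$ bonds of the vertex model. Some assignment of arrows to
these bonds carries at least the fraction $2^{-M-N}$ of $\cZ_{Q,\Omega}$.
Any $k^2$ configurations with this assignment can be joined into a
configuration of the $kM\times kN$ torus with winding numbers
$(kQ,k\Omega)$, and their weights multiply. Applying Eq.~(\ref{sector})
to the large torus and letting $k\to\infty$, we get
\begin{equation}\label{B1}
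\cZ_{Q,\Omega}\le2^{M+N}e^{MNs(q,\omega)} .
\end{equation}

For $y>1$ we must also treat the rest of the open triangle. Take for the
moment $x_2=1$ and $a=1/\lambda$, so that $ay=1+a$. The possible moves of
a cluster of $k$ walls have total weight
$1+a\sum_{j=0}^{k-1}(ay)^j=(ay)^k$. All row sums of ${\bf T}_Q$ with
$Q<N$ therefore equal $(y/\lambda)^Q$, and
\begin{equation}\label{B2}
\cZ_{Q,\Omega}\le2^Ne^{MN\ell(q,\omega)},\qquad
\ell=q\ln(y/\lambda)+\omega\ln\lambda .
\end{equation}
With Eq.~(\ref{sector}), this shows that $s\le\ell$ in $\cL$.

As $(q,\omega)$ approaches the hyperbola $y\omega(1-q)=q(1-\omega)$
inside the triangle, we have $\theta\to0$ and
$z_0\to1/[\lambda(1-q)]$. Then $U\to-\ln\lambda$, $V\to\ln(\lambda/y)$
and $f\to0$, so $s\to\ell$. We extend $s$ continuously by setting
$s=\ell$ on the rest of the open triangle, which is a convex set. Along a
line that meets this set, $s-\ell$ vanishes on an interval, and is
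concave and non--positive on either side of it. Hence the extended
function is concave.

For every $y>0$, Eq.~(\ref{B1}) now holds in the whole open triangle, and
$E$ is concave there. By Eq.~(\ref{hess}) its maximum at
$(q_0,\omega_0)$ is non--degenerate, so
\begin{equation}\label{B3}
E(q,\omega)\le-f-\epsilon|{\bf d}|^2 .
\end{equation}
This proves Eq.~(\ref{tail}) for the interior sectors.

On the sides of the triangle, either no wall moves or all walls move in
every row. Such a sector has at most $2^N$ configurations. When all walls
move, the number of contacts per site lies between $\max(0,2q-1)$ and
$q$. The weight of a configuration is therefore at most $e^{MNE_C}$,
where
\[
E_C=\max\left\{0,\ \ln x_2,\ \ln(x_1y),\ \tfrac12\ln x_1\right\}.
\]
It remains to show that $E_C<-f$.

Every interior sector contains the configuration in which the $k$-th wall
in row $t$ is at the integer part of $(k+\omega t)/q$. Each block of
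moving walls is followed by an empty site, so
$N\Omega-M(N-Q)\le l\le N\Omega$. By Eq.~(\ref{sector}), it follows that
\[
s\ge\omega\ln y-\min(\omega,1-q)\,|\ln y|
\]
in $\cL$. The first three numbers in $E_C$ are thus bounded by the upper
limits of $E$ at the corners $(0,0)$, $(1,0)$ and $(1,1)$.

If $y\ge1$, the fourth number is at most the mean of the first and the
third. If $y<1$, we note that the above configuration has no contacts for
$q\le1/2$. So $s\ge0$ there, and the fourth number is bounded by the
upper limit of $E$ at $(1/2,1/2)$. All four points are at a positive
distance from $(q_0,\omega_0)$. Equation (\ref{B3}) then gives $E_C<-f$,
which completes the proof of Eq.~(\ref{tail}).

\begin{thebibliography}{99}
\bibitem{PT} V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett.
{\bf 42}, 65 (1979).
\bibitem{PW} H. Park and M. Widom, Phys. Rev. Lett. {\bf 64}, 1076 (1990).
\bibitem{NK1} J. D. Noh and D. Kim, Phys. Rev. E {\bf 49}, 1943 (1994);
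arXiv:cond-mat/9312001.
\bibitem{Fer} A. E. Ferdinand, J. Math. Phys. {\bf 8}, 2332 (1967).
\bibitem{BdT} C. Boutillier and B. de Tili\`ere, Ann. Probab. {\bf 37},
1747 (2009).
\bibitem{KSW} R. W. Kenyon, N. Sun and D. B. Wilson, Probab. Theory
Relat. Fields {\bf 166}, 971 (2016).
\bibitem{GBL} M. Gul\'acsi, H. van Beijeren and A. C. Levi, Phys. Rev. E
{\bf 47}, 2473 (1993).
\bibitem{HWKK} H. Y. Huang, F. Y. Wu, H. Kunz and D. Kim, Physica A
{\bf 228}, 1 (1996).
\bibitem{NK2} J. D. Noh and D. Kim, Phys. Rev. E {\bf 53}, 3225 (1996);
arXiv:cond-mat/9511001.
\bibitem{GKW} J. de Gier, R. Kenyon and S. S. Watson, Commun. Math. Phys.
{\bf 385}, 793 (2021).
\bibitem{KP} R. Kenyon and I. Prause, Probab. Math. Phys. {\bf 3}, 707
(2022).
\bibitem{GMT} A. Giuliani, V. Mastropietro and F. L. Toninelli, Commun.
Math. Phys. {\bf 377}, 1883 (2020).
\bibitem{DKLM} H. Duminil-Copin, K. K. Kozlowski, P. Lammers and
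I. Manolescu, arXiv:2603.06268.
\bibitem{ADHLM} E. Averous, H. Duminil-Copin, T. He, P. Lammers and
I. Manolescu, arXiv:2610.07454.
\bibitem{OAI} OpenAI, {\it The Gaussian free field limit of the balanced
six-vertex model with variance multiplier $1/\arcsin(c/2)$}, preprint
(2026), github.com/openai/math.
\bibitem{DPPP} A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky and
V. B. Priezzhev, J. Stat. Mech. P05014 (2012).
\bibitem{MS} K. Motegi and K. Sakai, J. Phys. A {\bf 46}, 355201 (2013).
\bibitem{GS} L.-H. Gwa and H. Spohn, Phys. Rev. A {\bf 46}, 844 (1992).
\bibitem{BL} J. Baik and Z. Liu, Commun. Pure Appl. Math. {\bf 71}, 747
(2018).
\bibitem{Pro} S. Prolhac, J. Phys. A {\bf 53}, 445003 (2020);
arXiv:2006.15096.
\bibitem{DSZ} P. Di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys.
{\bf 49}, 57 (1987).
\end{thebibliography}
\end{document}
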